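# Sharp geometric constraints on $\mathbb P^1$-fibered bases for four-dimensional F-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Taylor showed that only finitely many split $\mathbb P^1$ bundles over generalized del Pezzo surfaces can serve as F-theory bases. Under their condition on the Weierstrass model, we extend this finiteness to all smooth conic bundles over all surfaces with numerically nontrivial canonical class. This includes non-split bundles and fibrations without a section. The bounds are explicit in terms of the surface. The main tool applies to every smooth threefold base: each extremal ray of positive canonical degree contains a rational curve of degree at most 5, 10 or 15, according to its type. We also prove the heterotic bound on the five-brane class for every conic bundle base, with optimal constants. Over $\mathbb P^2$ the possible degrees of the degeneration curve are exactly $0,\dots,30$ and $36$. Without a section the degree is at most $20$ or equal to $28$. The anticanonical degree satisfies the sharp bounds $-144\le(-K)^3\le702$, and the minimum occurs only for one Schwarzenberger bundle.

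## 1 Introduction and overview

### 1.1 Introduction

Elliptically fibered Calabi-Yau manifolds form one of the few parts of the string landscape where a global description of the vacua seems within reach. In six dimensions the starting point is a simple inequality: the Hirzebruch surface $\mathbb F_n$ is an F-theory base only for $n\le12$. The same inequality appears on the heterotic side as positivity of instanton numbers [2]. In four dimensions, heterotic duals are expected when the threefold base $B$ is fibered by rational curves over a surface $S$ [3]. It is natural to ask what replaces $n\le12$.

Anderson and Taylor [1] answered this for split bundles $B=\mathbb P(\mathcal O\oplus\mathcal O(T))$ over generalized del Pezzo surfaces. They bounded the twist $T$, deduced finiteness, and listed the toric cases. Halverson and Taylor [4] extended the list to split bundles over other toric surfaces. More general $\mathbb P^1$ fibrations, in particular those without a section, were left open in [1]. Anderson, Gray, Karkheiran, Oehlmann and Raghuram [5] later studied such bases and their duals through examples.

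These fibrations have invariants that the twist does not see, namely a second Chern class and a curve of degenerate fibers. They also lack the $\mathbb C^*$ action that underlies the expansion of the Weierstrass coefficients in [1]. In this paper we bound the new invariants.

Much is now known about boundedness in general. Elliptic Calabi-Yau varieties are birationally bounded [6, 7], and elliptic fourfolds not of product type are bounded together with their bases [8]. For Weierstrass models with canonical singularities, the bare finiteness of conic bundle bases follows from theorems of Birkar [9] and Alexeev [10]. These results allow singular bases, which we do not. On the other hand, they give no numerical constants, and they need a hypothesis at points of codimension three that is not made in [1]. We work under the hypothesis of [1] and obtain explicit bounds, most of them optimal.

### 1.2 Overview of main results

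We work over $\mathbb C$. A smooth projective threefold $B$ is *admissible* if it carries a Weierstrass model
$$Y^2=X^3+fX+g,\qquad f\in H^0(-4K_B),\quad g\in H^0(-6K_B),\quad 4f^3+27g^2\ne0,$$
such that $(f,g)$ does not vanish to orders $\ge(4,6)$ along any curve. This is the condition used in [1]. As there, we impose nothing in codimension three and do not consider $G$-flux.

**Theorem 1 (Curves on any base).** *Let $B$ be admissible. The Mori cone of $B$ is the sum of its part with $K_B\le0$ and of the $K_B$-positive extremal rays. Each such ray has a birational contraction and contains a rational curve $C$ with*

- *$K_B\cdot C\le5$ if the contraction is small,*
- *$K_B\cdot C\le10$ if it sends a divisor to a curve,*
- *$K_B\cdot C\le15$ if it sends a divisor to a point.*

*All three bounds are optimal.*

A *conic bundle* is a flat morphism $p:B\to S$ from a smooth projective threefold to a smooth surface whose fibers are plane conics. We write $c_1=-K_S$, and $W\subset S$ for the curve of singular fibers. Classes on $S$ and their pullbacks are denoted by the same letter.

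**Theorem 2 (Finiteness).** *Let $B\to S$ be an admissible conic bundle and let $A$ be very ample on $S$. Then $-K_B+15A$ is nef, and $-K_B+19A$ is very ample of degree at most $8(c_1\cdot A+19A^2)^2/A^2$. The admissible conic bundles over all surfaces with $K_S\not\equiv0$ lie in finitely many algebraic families.*

Let $n_8\in\{0,1,2\}$ be the number of $E_8$ (type $II^*$) fibers of the Weierstrass model over a general fiber of $p$. We call $S$ a generalized del Pezzo surface if $c_1$ is nef and big.

**Theorem 3 (Topological constraints).** *Let $B\to S$ be an admissible conic bundle.*

*(a) The class $(8+2n_8)c_1-W$ is pseudo-effective. If $n_8=2$, then $W\equiv12c_1-8r$ for an integral pseudo-effective class $r$.*

*(b) If $c_1$ is nef and numerically nonzero, then $(-K_B)^3\le78c_1^2-3c_1\cdot W$.*

*(c) Suppose $S$ is a generalized del Pezzo surface and $B$ is any $\mathbb P^1$ bundle. Over each $(-2)$-curve, $B$ restricts to $\mathbb F_0$ or $\mathbb F_1$. The class $-K_B+5c_1$ is nef if and only if $\mathbb F_1$ never occurs.*

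*Over every generalized del Pezzo surface, the bound (a) is attained for each value of $n_8$, and the bound (b) is attained.*

Let $\pi:\mathbb P^1\times\mathbb P^1\to\mathbb P^2$ be the double cover branched over a smooth conic. The bundles $E_k=\pi_*\mathcal O(k,0)$ are the Schwarzenberger bundles [21].

**Theorem 4 (Bases over $\mathbb P^2$).** *Consider admissible conic bundles over $\mathbb P^2$, and put $d=\deg W$.*

*(a) The values of $d$ that occur are exactly $0,1,\dots,30$ and $36$.*

*(b) If there is no rational section, then $d\le20$ or $d=28$. Each of $d=3,\dots,20,28$ occurs without a rational section.*

*(c) We have $-144\le(-K_B)^3\le702$. Both values occur, and $(-K_B)^3=-144$ only for $B=\mathbb P(E_{10})$.*

For a rank two bundle $E$ on $\mathbb P^2$, part (c) reads
$$-324\le4c_2(E)-c_1(E)^2\le99 .$$
For comparison, the fourteen bases over $\mathbb P^2$ found in [1] all have $d=0$ and $(-K_B)^3\ge54$.

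Several ideas in the proofs come from earlier work. Expanding $f$ and $g$ in normal directions is standard in F-theory [1, 13]. The general length estimate of [12] gives Theorem 1 with the constant 30. Our treatment of small contractions uses Reid's notion of width [14] and Mori's use of vanishing on thickened curves [15]; related length estimates were studied by Shokurov [16]. Kollár [11] showed that large $W$ forces a negative double section on a minimal conic bundle over $\mathbb P^2$ with $-K_B$ pseudo-effective. He also showed that this condition alone does not bound $W$. Our proof of Theorem 3(a) builds on his idea of restricting to a general curve in $S$.

### 1.3 Outline

Section 2 turns admissibility into a property of one divisor and recalls the geometry of conic bundles. Section 3 gives the constraints on curves in a general base. Section 4 gives the constraints on fibered bases and compares them with the heterotic ones. Section 5 contains the examples, which establish all the claims of existence and optimality. Section 6 treats bases over $\mathbb P^2$, and Section 7 lists some open questions.

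## 2 Geometry of F-theory bases

Throughout, we write $x=-K_B$.

### 2.1 The discriminant divisor

**Lemma 5.** *An admissible $B$ carries an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}x$ of multiplicity at most $5/6$ along every curve. Its coefficients lie in $\{\frac1{12},\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$, and the coefficient $\frac56$ occurs exactly on the $E_8$ divisors.*

*Proof.* Let $12D$ be the divisor of a general combination of $f^3$ and $g^2$. Write it as $\Phi+M$, with $\Phi$ the fixed part. The coefficients of $\Phi$ are the numbers $\min(3\operatorname{ord}f,2\operatorname{ord}g)\le10$. By Bertini's theorem $M$ is smooth away from the base locus of the moving part.

Only finitely many curves lie in that base locus or in the singular locus of $\Phi_{\rm red}$. Along these, a general combination has multiplicity $\min(3\operatorname{ord}f,2\operatorname{ord}g)\le10$. Along any other curve, the multiplicity is at most one coefficient of $\Phi$, plus 1 if the curve lies in $M$.

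It remains to see that $M$ misses a component $\{z=0\}$ of coefficient 10. There $\operatorname{ord}f\ge4$ and $\operatorname{ord}g=5$. By admissibility $g/z^5$ has no zero on $\{z=0\}$, which gives the claim. ∎

Two divisors on a smooth threefold that meet do so along a curve. Hence components of $D$ whose coefficients add up to more than $5/6$ are disjoint. In particular,
$$(6x-5\Sigma)|_\Sigma\equiv0\quad\text{if $\Sigma$ has coefficient }5/6.\tag{2.1}$$
A component with coefficient at least $1/2$ has isolated singularities, so it is normal.

For a prime divisor $\Sigma$, let $\tilde\Sigma$ be the minimal resolution of its normalization. We say that a class is pseudo-effective on $\Sigma$ if its pullback to $\tilde\Sigma$ is. Adjunction gives
$$(K_B+\Sigma)|_{\tilde\Sigma}=K_{\tilde\Sigma}+\Theta,\qquad\Theta\ge0.\tag{2.2}$$

### 2.2 Conic bundles

We use the following standard facts [18]. The curve $W$ is reduced with at worst nodes. The fiber is a pair of lines over a smooth point of $W$ and a double line over a node. The sheaf $V=p_*\mathcal O(x)$ is locally free of rank three, and $B$ embeds in $\mathbb P(V)$. The class $L=x-c_1$ has degree 2 on fibers, and
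$$L^2\cdot A=-W\cdot A,\qquad x^2\cdot A=(4c_1-W)\cdot A\tag{2.3}$$
for every class $A$ on $S$.

A prime divisor is *horizontal* if it dominates $S$, and we then write $\delta$ for its degree over $S$. A vertical prime divisor is either a pullback $p^*\Gamma$ or one half of a pullback $p^*\Gamma=F_1+F_2$. In the second case $F_i$ is ruled by lines $\ell_i$ with $F_i\cdot\ell_i=-1$, and $\Gamma$ is a smooth connected component of $W$. Indeed, over a node the two lines would become numerically equivalent. A divisor of degree zero on all components of all fibers is linearly equivalent to a pullback.

A divisor of coefficient $5/6$ contains no fiber component $\ell$. This follows from (2.1), because $6x\cdot\ell\in\{6,12\}$ is not divisible by 5.

Finally, let $\Sigma$ be horizontal with coefficient $a$ in $D$. The class $x-a\Sigma$ is effective on $\Sigma$. So is $\Sigma-L=K_B+\Sigma-K_S$, by (2.2) and the ramification formula. Adding $a$ times the second class to the first shows that
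$$L+\frac{c_1}{1-a}\ \text{ is pseudo-effective on }\Sigma.\tag{2.4}$$

## 3 F-theory constraints on curves

In six dimensions, the bound $5/6$ on the coefficients of $D$ gives $K\cdot C\le10$, or $C^2\ge-12$, for rational curves in the base. We now prove the threefold analogue in a form that we will need again in Section 6. The case $\mu=5/6$ gives the bounds in Theorem 1.

**Proposition 6.** *Let $B$ be a smooth projective threefold. Let $D\equiv-K_B$ be an effective $\mathbb Q$-divisor of multiplicity at most $\mu<1$ along every curve. Then the Mori cone decomposes as in Theorem 1, and each $K_B$-positive extremal ray $R$ has a birational contraction $\varphi$.*

*(i) If $\varphi$ is small, every contracted curve $C$ is smooth and rational, with $K_B\cdot C\le\mu/(1-\mu)$.*

*(ii) Suppose $\varphi$ contracts a divisor $\Sigma$ of coefficient $a$ in $D$. Then $R$ contains a rational curve $C$ that is nef on $\tilde\Sigma$ and has $K_B\cdot C\le ma/(1-a)$. Here $m=2$ if $\varphi(\Sigma)$ is a curve and $m=3$ if it is a point.*

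### 3.1 The cone

For $t<1/\mu$, the divisor $tD$ has multiplicity below 1 outside a finite set. The multiplier ideal $\mathcal J(tD)$ is therefore trivial outside a finite set [17, Ch. 9].

Fujino's cone theorem [12, Theorem 1.1] applies to any effective $\mathbb Q$-divisor $\Delta$. It says that the Mori cone is generated by its $(K_B+\Delta)$-nonnegative part, the curves in the non-log-canonical locus, and contractible $(K_B+\Delta)$-negative extremal rays.

Take $\Delta=tD$ with $1<t<1/\mu$. The non-log-canonical locus contains no curve, and $K_B+\Delta\equiv-(t-1)K_B$. This gives the decomposition and the contractions. They are birational because every $K_B$-positive curve lies in the support of $D$.

### 3.2 Divisorial contractions

If $\varphi$ contracts $\Sigma$, then $\Sigma\cdot R<0$, and every other prime divisor is nonnegative on $R$. For a curve $C$ in $R$, put $\kappa=K_B\cdot C$ and $\sigma=-\Sigma\cdot C$. Intersecting with $D$ gives
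$$0<\kappa\le a\sigma.\tag{3.1}$$
In particular, $K_B+\Sigma$ is negative on $R$.

If $\varphi(\Sigma)$ is a curve, let $C$ be a general connected fiber on $\tilde\Sigma$. By (2.2) it has negative canonical degree, so it is rational with $-K_{\tilde\Sigma}\cdot C=2$.

If $\varphi(\Sigma)$ is a point, then $-K_{\tilde\Sigma}$ is big by (2.2). So $\tilde\Sigma$ is $\mathbb P^2$ or has a ruling, and we let $C$ be a general line or fiber.

In both cases (2.2) gives $\sigma-\kappa\le m$. With (3.1) this proves (ii).

### 3.3 Small contractions

We may work over an étale neighborhood of the point $\varphi(C)$. Let $M$ be a line bundle such that $M+(t-1)K_B$ is $\varphi$-nef, where $0\le t<1/\mu$. Relative Nadel vanishing gives $R^1\varphi_*(M\otimes\mathcal J(tD))=0$. Since $\mathcal J(tD)$ has finite cosupport, $R^1\varphi_*M=0$. The fibers of $\varphi$ have dimension at most one, so
$$H^1(Z,M|_Z)=0\quad\text{for every subscheme $Z$ supported on }C.\tag{3.2}$$
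Taking $M=\mathcal O$ shows that $C\cong\mathbb P^1$.

Put $\kappa=K_B\cdot C$, and suppose that $\kappa>\mu/(1-\mu)$. Then $t=1+1/\kappa$ is less than $1/\mu$. Étale locally there is a divisor that meets the fiber of $\varphi$ only at one general point of $C$, and does so transversally. Let $M$ be its ideal sheaf, so that $M+K_B/\kappa$ is $\varphi$-nef.

Let $I$ be the ideal of $C$. Applying (3.2) to $\mathcal O/I^2$ gives $H^1((I/I^2)(-1))=0$. Thus $V_1=I/I^2$ has degree $\kappa+2$ and no negative summand.

We now construct ideals $I=I_1\supset I_2\supset\cdots$ with two properties:

1. Locally $I=(z,y)$ and $I_n=(z,y^n)$.
2. The rank two bundle $V_n=I_n/II_n$ on $C$ has degree $\kappa+2$ and no negative summand.

Suppose that $I_n$ is given. Choose $N$ with $ND$ integral, and let $j$ be maximal such that the equation of $ND$ lies in $I_n^j$. Then $j\le N\mu$. The equation gives a nonzero section of $(I_n^j/I_n^{j+1})\otimes\mathcal O(ND)$. Filter this sheaf by powers of $I$. All the quotients are $\operatorname{Sym}^jV_n\otimes\mathcal O_C(-N\kappa)$, where for $n\ge2$ we use the isomorphism $I/I_2\cong\mathcal O_C$ from the first step of the construction.

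If both summands of $V_n$ were positive, each would have degree at most $\kappa+1$. We would get $j(\kappa+1)\ge N\kappa$, hence $\mu\ge\kappa/(\kappa+1)$, contrary to our assumption. Therefore
$$V_n=\mathcal O_C\oplus\mathcal O_C(\kappa+2).$$
Define $I_{n+1}$ as the kernel of $I_n\to V_n\to\mathcal O_C$.

For $n=1$ this gives $I_2=(z,y^2)$, with $I/I_2\cong\mathcal O_C$ and $I_2/I^2\cong\mathcal O_C(\kappa+2)$. For $n\ge2$, property 1 yields an exact sequence
$$0\to(I/I_2)^{\otimes n}\cong\mathcal O_C\to V_n\to I_2/I^2\cong\mathcal O_C(\kappa+2)\to0,$$
whose outer terms are generated by $y^n$ and $z$. This gives property 2. The projection $V_n\to\mathcal O_C$ cannot factor through $\mathcal O_C(\kappa+2)$, so it is an isomorphism on the subbundle. Hence $I_{n+1}=(z-\lambda y^n,y^{n+1})$ for a local function $\lambda$. This is property 1 for $n+1$, and the construction continues indefinitely.

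Each $\mathcal O/I_n$ is filtered by copies of $\mathcal O_C$. Since $H^1(\mathcal O_C)=0$, a generator of $I/I_2$ lifts to a global function $\tau$ on $\mathcal O/I_n$. This makes $\mathcal O/I_n$ a flat deformation of $C$ over $\mathbb C[\tau]/(\tau^n)$ that is nontrivial to first order.

As $n$ is arbitrary, the Hilbert scheme has positive dimension at $[C]$. So $C$ moves, which is impossible for a small contraction. This proves (i). ∎

## 4 Constraints on $\mathbb P^1$-fibered bases

In this section $B\to S$ is an admissible conic bundle and $A$ is very ample on $S$. We put $c=c_1\cdot A$ and $w=W\cdot A$.

### 4.1 Finiteness

We prove Theorem 2. A $K_B$-positive curve does not lie in a fiber, so it has $A\cdot C\ge1$. By Theorem 1, $x+15A$ is nef. Since $x$ is $p$-ample, $x+mA$ is ample for $m\ge16$.

Nadel vanishing for $\mathcal J(D)$, which has finite cosupport, gives
$$H^i(S,V(mA))=H^i(B,x+mA)=0\qquad(i>0,\ m\ge16).$$
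By Castelnuovo–Mumford regularity, $V(18A)$ is globally generated. Hence $M=x+19A$ is very ample. The Hodge index inequality and (2.3) give
$$M^3\le\frac{(M^2\cdot A)^2}{M\cdot A^2}=\frac{(4c-w+76A^2)^2}{2A^2}\le\frac{8(c+19A^2)^2}{A^2}.$$

It remains to bound $S$. The pair $(B,D)$ is klt on the generic fiber, and $K_B+D\sim_{\mathbb Q}0$. The canonical bundle formula [19] then gives
$$K_S+D_S+M_S\sim_{\mathbb Q}0 .$$
Here $M_S$ is the pushforward of a nef divisor from a birational model, so it is nef on the surface $S$. The coefficient of a curve $\Gamma$ in $D_S$ is $1-t_\Gamma$, where $t_\Gamma\le1$ is the log canonical threshold of $p^*\Gamma$ for $(B,D)$ over the generic point of $\Gamma$.

Over that point, both $(B,\frac65D)$ and $(B,p^*\Gamma)$ are log canonical. So is their convex combination $(B,D+\frac16p^*\Gamma)$. Thus the coefficients of $D_S$ lie in $[0,\frac56]$.

Alexeev's theorem [10, Theorem 6.9], specialized to smooth surfaces, says the following. For fixed $b<1$, the surfaces with $K_S\not\equiv0$ that carry a divisor $D_S$ with coefficients in $[0,b]$ and $-(K_S+D_S)$ nef form a bounded family.

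We can therefore choose $A$ with $A^2$ and $c$ bounded independently of $S$. Then $B$ is embedded with bounded degree, and Theorem 2 follows. ∎

### 4.2 Bounds on the degeneration curve

We prove Theorem 3(a). Let $\Sigma_i$ be the horizontal components of $D$, with coefficients $a_i$ and degrees $\delta_i$. Then $\sum a_i\delta_i=2$.

By (2.3), $L\cdot D\cdot A=2c-w$. Vertical components contribute nonnegatively to this number. By (2.4), $L\cdot\Sigma_i\cdot A\ge-c\,\delta_i/(1-a_i)$. Hence
$$w\le c\Big(2+\sum_i\frac{a_i\delta_i}{1-a_i}\Big).\tag{4.1}$$
In particular $c\ge0$.

Call a horizontal component *heavy* if $a_i\ge2/3$. The others have $a_i\le1/2$. Heavy components are pairwise disjoint, and their sum $\Sigma_h$ has degree $\delta_h\le3$.

Let $\ell$ be a line in a general singular fiber. We claim that $\Sigma_h\cdot\ell\le1$. Otherwise the heavy components contribute at least $4/3$ to $D\cdot\ell=1$. The excess can be cancelled only by a divisor $F_i\supset\ell$ of coefficient at least $1/3$. This divisor would meet a heavy component, which Lemma 5 forbids.

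There are now three cases.

**A)** If $\delta_h\le1$, use (4.1). With no heavy component it gives $w\le6c$. With one heavy component of coefficient $a$ it gives
$$w\le\Big(2+\frac a{1-a}+2(2-a)\Big)c .$$
For $a=\frac23,\frac34,\frac56$ the factor is $\frac{20}3,\frac{15}2,\frac{28}3$. Each of these is at most $8+2n_8$.

**B)** If $\delta_h=3$, the claim forces $W=0$.

**C)** If $\delta_h=2$, the claim gives $\Sigma_h\cdot\ell=1$ for every such line. So $\Sigma_h\sim L+r$ for an integral class $r$ on $S$. Put $\rho=r\cdot A$. Since $\Sigma_i-L$ is effective on $\Sigma_i$, we have $2\rho=(\Sigma_h-L)\cdot\Sigma_h\cdot A\ge0$. For each heavy component,
$$0\le(x-a_i\Sigma_i)\cdot\Sigma_i\cdot A=(1-a_i)\,\Sigma_i^2\cdot A+\delta_i(c-\rho).$$
Divide by $1-a_i$, sum, and use $\Sigma_h^2\cdot A=4\rho-w$. The result is
$$w\le sc-(s-4)\rho,\qquad s=\sum_{\rm heavy}\frac{\delta_i}{1-a_i}\in[6,\,8+2n_8].\tag{4.2}$$

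In every case $w\le(8+2n_8)c$ for all very ample $A$, which proves pseudo-effectivity. If $n_8=2$, we are in case C with $s=12$, and (4.2) is an equality by (2.1). So $W\equiv12c_1-8r$. ∎

### 4.3 Bounds on the anticanonical degree

Put $\eta=x+5c_1=L+6c_1$. For any $S$, we claim that
$$\eta^3\le\frac{(\eta^2\cdot A)^2}{2A^2}=\frac{(24c-w)^2}{2A^2}.\tag{4.3}$$
For nef $\eta$ this is the Hodge index inequality. In general $\eta$ is not nef, and we argue with volumes.

Let $\Gamma\in|A|$ be general, let $B_\Gamma=p^{-1}(\Gamma)$, and let $e$ be the fiber class of this smooth surface. The class $\eta$ is nef on $B_\Gamma$. Indeed, it is positive on fiber components. It is nonnegative on curves not contained in $D$, because $c\ge0$. It is nonnegative on the irreducible curves $\Sigma_i\cap B_\Gamma$ by (2.4). Hence $Q=\eta+\epsilon A$ is ample on $B_\Gamma$ for rational $\epsilon>0$. Put $q=Q^2\cdot A$.

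For large divisible $m$, the bundle $(p_*\mathcal O(mQ))(-K_S-A)$ is globally generated on $\Gamma$. It follows that there is no nonzero map $p_*\mathcal O(mQ)\to\mathcal O(K_S)$. Such a map, divided by the largest possible power of the equation of $\Gamma$, would restrict to a nonzero map from a globally generated bundle to a line bundle of negative degree.

By Serre duality $H^2(B,mQ)=0$. Riemann–Roch then gives $Q^3\le\operatorname{vol}(Q)$. Filtering sections by their order of vanishing along $B_\Gamma$ yields
$$Q^3\le\frac3{A^2}\int_0^\infty\operatorname{vol}_{B_\Gamma}(Q-te)\,dt .$$

Let $\phi(t)$ be the degree on $e$ of the positive part in the Zariski decomposition of $Q-te$. Set $\phi=0$ beyond the pseudo-effective range. Positive parts are superadditive, so $\phi$ is concave on that range. Moreover $\phi(0)=2$, and the volume has derivative $-2\phi$. Therefore
$$\int\phi\,dt=\frac q2,\qquad\int\operatorname{vol}_{B_\Gamma}(Q-te)\,dt=2\int t\phi\,dt .$$

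Compare $\phi$ with $\psi=\max(0,2-4t/q)$, which has the same integral and the same value at 0. By concavity, $\phi-\psi$ is first nonnegative and then nonpositive. So $\int t\phi\le\int t\psi=q^2/12$. This gives $Q^3\le q^2/(2A^2)$, and (4.3) follows as $\epsilon\to0$.

By homogeneity, (4.3) holds for all ample $\mathbb Q$-classes $A$. Now let $c_1$ be nef and nonzero, and put $k=c_1^2$ and $w_0=W\cdot c_1$. Theorem 3(a) gives $0\le w_0\le12k$, and (2.3) gives $\eta^3=x^3+210k-15w_0$.

If $k>0$, letting $A$ tend to $c_1$ gives
$$x^3\le78k-9w_0+\frac{w_0^2}{2k}\le78k-3w_0 .$$
If $k=0$, take $A=c_1+\epsilon A'$ with $A'$ ample. The right side of (4.3) is $O(\epsilon)$, so $x^3\le0$. This proves Theorem 3(b). ∎

### 4.4 Bounds on twists and the base-point free condition

Let $B$ be any $\mathbb P^1$ bundle over a generalized del Pezzo surface. Let $\Gamma\subset S$ be a smooth rational curve with $\Gamma^2=-m\le0$, and write $p^{-1}(\Gamma)=\mathbb F_n$.

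The minimal section $C$ has $K_B\cdot C=n+m-2$. Its conormal bundle is filtered by $\mathcal O(m)$ and $\mathcal O(n)$. The leading term of $D$ along $C$ gives, as in Section 3.3,
$$\tfrac56\max(m,n)\ge n+m-2 .$$
For $m=0,1,2$ this says $n\le12,6,1$. So the local bounds of [1] hold without any splitting assumption.

Suppose that $\eta$ is not nef. Since $c_1$ is nef, $\eta$ is negative on a $K_B$-positive extremal ray. Let $C$ be the curve given by Proposition 6.

- The ray cannot contract a horizontal divisor, by (2.4).
- If it contracts $p^*\Gamma$, then $\Gamma^2<0$. For a $(-1)$-curve, (3.1) gives $K_B\cdot C\le c_1\cdot C$. So $\Gamma$ must be a $(-2)$-curve.
- If it is small, then $K_B\cdot C\le5$ forces $c_1\cdot C=0$.

Thus $C$ lies over a $(-2)$-curve. Over such a curve $\eta\equiv L$, which is nef on $\mathbb F_0$ and not nef on $\mathbb F_1$. This proves Theorem 3(c). ∎

For $B=\mathbb P(E)$ we have $x^3=6c_1^2-2(4c_2(E)-c_1(E)^2)$. Over a del Pezzo surface $\eta$ is always nef, so $x\cdot\eta^2\ge0$. With Theorem 3(b) this gives
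$$-36c_1^2\le4c_2(E)-c_1(E)^2\le48c_1^2 .$$

### 4.5 Comparison with heterotic constraints

For a split bundle, $\eta$ restricts on the two sections to the heterotic classes $\eta_{1,2}=6c_1\pm T$ of [3]. Theorem 3(c) therefore extends the criterion of [1] for the base-point free condition.

When the singular fibers have no monodromy, $W$ is interpreted as the class of horizontal five-branes [5], and anomaly cancellation reads $\eta_1+\eta_2+W=12c_1$. One expects $\eta_i=0$ for an unbroken $E_8$ and $\eta_i\ge2c_1$ otherwise [1, 20]. This predicts $W\le(8+2n_8)c_1$. Theorem 3(a) proves the same inequality for all conic bundles, including those with monodromy, where this interpretation is not available.

## 5 Examples

### 5.1 A criterion for admissibility

In all our examples, $S$ is a generalized del Pezzo surface and $x=\Sigma+G$. Here $\Sigma=\{z=0\}$ is a smooth divisor, possibly disconnected. The class $G$ is either $c_1$, or twice the line class $H$ on $\mathbb P^2$. Put $N=\Sigma|_\Sigma$.

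**Lemma 7.** *Suppose that on each component of $\Sigma$, either $N+6G$ is trivial, or $N+6G$ is globally generated and $N+4G$ is effective. Then $B$ is admissible.*

*Proof.* There are sections of $N+4G$ and $N+6G$ on $\Sigma$ with no common curve of zeros. Since $H^1(S,4G)=H^1(S,6G)=0$, they extend to sections $f_3$ of $\Sigma+4G$ and $g_5$ of $\Sigma+6G$ on $B$. Put
$$f=z^3f_3,\qquad g=z^5(g_5+zg_6),$$
with $g_6\in H^0(S,6G)$ general. There is no $(4,6)$ curve in $\Sigma$. Away from $\Sigma$ the divisor of $g$ is smooth, because $|6G|$ is free. ∎

### 5.2 Two disjoint sections

Blow up $\mathbb P(\mathcal O\oplus\mathcal O(T_1))$ along a smooth curve $W$, possibly empty, in the section with normal class $T_1$. The result is a conic bundle with two disjoint sections. Their normal classes are $-T_1$ and $-T_2$, where $T_1+T_2=W$. We apply Lemma 7 to their union, with $G=c_1$.

Take $T_i=t_ic_1$. The choices $(t_1,t_2)=(4,4),(4,6),(6,6)$ are admissible and have $n_8=0,1,2$. In each case $W=(8+2n_8)c_1$, so Theorem 3(a) is optimal.

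For these bases $x^3=c_1^2\sum_i(t_i^2-3t_i+3)$. Thus $(6,6)$ and the split bundle $(6,-6)$ give equality in Theorem 3(b). Over $\mathbb P^2$ the latter has $x^3=702$.

On the negative section of the bundle $(6,-6)$, the class $K_B$ restricts to $5c_1$. The $(-1)$-curve and the ruling for $S=\mathbb F_1$, and the line for $S=\mathbb P^2$, generate rays of the three types in Theorem 1. They have the least degree in their rays, namely 5, 10 and 15.

Over $\mathbb P^2$ we may take $T_1$ and $T_2$ of any degrees in $\{0,\dots,12,18\}$. Their sums realize $d=0,\dots,30$ and $36$.

### 5.3 Conic bundles without a section

Let $M=\mathcal O(\alpha,\beta)$ on $\mathbb P^1\times\mathbb P^1$, with $\alpha+\beta\ge1$. The norm of the double cover $\pi$ is a quadratic form on $\pi_*M$ with values in $\mathcal O(\alpha+\beta)$. Let $h$ define a smooth plane curve of degree $\alpha+\beta$ transverse to the branch conic $\{b=0\}$. In the bundle of lines in $\pi_*M\oplus\mathcal O$, define $B$ by $\operatorname{Nm}(y)=hz^2$. Locally this reads
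$$y_1^2-b\,y_2^2=h\,z^2 .$$

So $B$ is smooth, $W=\{bh=0\}$, and $d=\alpha+\beta+2$. The fibers over $b=h=0$ are double lines. Every divisor therefore has even degree on fibers, and there is no rational section.

The divisor $\Sigma=\{z=0\}$ is $\mathbb P^1\times\mathbb P^1$, and adjunction gives $x=\Sigma+2H$. The tautological line bundle restricts on $\Sigma$ to the kernel of $\pi^*\pi_*M\to M$. Since $\det\pi_*M=\mathcal O(\alpha+\beta-1)$, we obtain $N=(1-\beta,1-\alpha)$. With $G=2H$,
$$N+4G=(9-\beta,9-\alpha),\qquad N+6G=(13-\beta,13-\alpha).$$
By Lemma 7, $B$ is admissible when $\alpha,\beta\le9$ and when $\alpha=\beta=13$. This realizes $d=3,\dots,20$ and $d=28$.

### 5.4 Schwarzenberger bundles

The surjection $\pi^*E_k\to\mathcal O(k,0)$ embeds $\Sigma=\mathbb P^1\times\mathbb P^1$ in $\mathbb P(E_k)$, again with $x=\Sigma+2H$. From $\det E_k=\mathcal O(k-1)$ we get $L|_\Sigma=(1+k,1-k)$, so $N=(2+k,2-k)$. Then
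$$N+4G=(10+k,10-k),\qquad N+6G=(14+k,14-k),\qquad x^3=56-2k^2 .$$
Hence $\mathbb P(E_k)$ is admissible for $0\le k\le10$, and $k=10$ gives $x^3=-144$.

## 6 Bases over $\mathbb P^2$

We now complete the proof of Theorem 4. We have $x^2\cdot H=12-d$ and $x\cdot H^2=2$.

### 6.1 The degree of $W$

Apply Section 4.2 with $A=H$ and $c=3$. If $n_8\le1$ then $d\le30$. If $n_8=2$ then $d=36-8\rho$ for an integer $\rho\ge0$. With Section 5.2 this proves (a).

Suppose there is no rational section. In case A there is no heavy component, so $d\le18$. In case B, $d=0$. In case C the divisor $\Sigma_h$ is irreducible. Over a general line it cuts out an integral curve whose dualizing sheaf has degree $2\rho-4$, so $\rho\ge1$. If $s\le8$, then (4.2) gives $d\le20$. Otherwise $n_8=2$ and $d=36-8\rho$, which is 28 or at most 20. With Section 5.3 this proves (b).

### 6.2 The anticanonical degree

The upper bound in (c) is Theorem 3(b). We prove the lower bound.

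Since $W$ is connected, all vertical prime divisors are pullbacks, unless $W$ is smooth and $p^*W=F_1+F_2$. For a heavy component $\Sigma$ of degree $\delta$, Section 4.2 allows us to define a number $u$ by
$$x-uH\equiv\tfrac2\delta\Sigma\quad(\delta=2,3),\qquad x-uH\equiv2\Sigma+F_1\quad(\delta=1).$$
In the last formula we label the halves so that $\Sigma\cdot\ell_1=1$, and we set $F_1=F_2=0$ if $d=0$. For $\delta\le2$, the number $u$ is an integer.

Let $v\ge0$ be minimal such that $x+vH$ is nef. If $v\le4$, then $x\cdot(x+4H)^2\ge0$ gives $x^3\ge-128+8d$. So assume $v>4$. By Theorem 1, $v$ is a supremum of fractions $K_B\cdot C/H\cdot C$ with bounded numerators. It is therefore attained on an extremal ray $R$.

**Step 1.** *Suppose that $R$ contracts a divisor $\Sigma$ to a point, or that $D$ has a component $\Sigma$ of coefficient $5/6$. Then $x^3\ge0$.*

In both cases $\Sigma$ contains no fiber component, so it is finite over $\mathbb P^2$. It is heavy, since otherwise (2.4) would give $v\le3$.

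If $\delta\ge2$, some class $x+v'H$ is numerically trivial on $\Sigma$. We can take $v'=v$ in the first case and $v'=5u$ in the second, by (2.1). So the cycle $(x+v'H)(x-uH)$ is numerically zero. Intersecting it with $H$ and with $x$ gives
$$x^3=2(u^2-uv'+v'^2)\ge0 .$$

If $\delta=1$, then $\Sigma$ is a section. Let its normal bundle be $\mathcal O(-t)$. Contracting $F_2$ gives a $\mathbb P^1$ bundle of anticanonical degree $54+2t^2$. The center of the blow-up is a copy of $W$ disjoint from $\Sigma$, of anticanonical degree $(3+t)d$. Hence
$$x^3=54+2t^2-2(3+t)d+d(d-3)\ge\tfrac12d^2-9d+54>0 .$$

**Step 2.** *In the remaining cases $v\le6$, and no heavy component has degree 3.*

All coefficients of $D$ are now at most $3/4$, and $R$ is small or contracts a divisor to a curve. Proposition 6 gives $v\le6$.

If a heavy $\Sigma$ had degree 3, then $d=0$ and $D-\frac23\Sigma$ would be a pullback. Replace this pullback by a numerically equivalent small multiple of the preimage of a smooth curve of high degree. The new divisor has multiplicity at most $7/10$ along every curve. Proposition 6 then gives $v\le4$, a contradiction.

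**Step 3.** *In these remaining cases $x^3\ge-144$.*

Put $Q=x+6H$, which is nef. We first ask on which components $\Sigma$ of $D$ the class $x+3H$ is pseudo-effective. Recall that $x-a\Sigma$ is effective on $\Sigma$.

- It is so on pullbacks, since these are nef.
- It is so on horizontal components with $a\le1/2$, by (2.4).
- On a heavy component with $\delta=2$, the class $x+\frac{au}{1-a}H$ is pseudo-effective. This suffices if $u\le1$.
- On a heavy component with $\delta=1$, we have $2\Sigma\equiv x-(u+d)H+F_2$. So $x+\frac{a(u+d)}{2-a}H$ is pseudo-effective. This suffices if $u+d\le5$.

Suppose that every heavy component satisfies the stated condition. The only components not yet covered are $F_1$ and $F_2$. They satisfy $Q\cdot(x+3H)\cdot F_i\ge-3\,Q\cdot H\cdot F_i=-3d$. They meet, so their coefficients add up to at most $5/6$. Hence $Q\cdot(x+3H)\cdot D\ge-\frac52d$, which reads
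$$x^3\ge-144+\tfrac{13}2d.\tag{6.1}$$

Otherwise we use $(x-uH)\cdot Q^2\ge0$, valid whenever $x-uH$ is effective. It reads
$$x^3\ge-216+12d+u(36-d).\tag{6.2}$$
Recall that $d\le36$. If $\delta=2$ and $u\ge2$, this gives $x^3\ge-144+10d$. If $\delta=1$ and $u\ge6-d$, it gives $x^3\ge d^2-30d\ge-144$ for $d\le6$. For $d>6$, taking $u=0$ in (6.2) gives $x^3>-144$.

### 6.3 The extremal base

Suppose that $x^3=-144$. Step 3 shows that $d\in\{0,6\}$. It also shows that $v=6$. Indeed, if $v<6$ then $Q$ is ample, so (6.2) is strict. For $d=0$, inequality (6.1) is strict as well, because $Q$ exceeds the nef class $x+vH$ by $(6-v)H$ and $H\cdot(x+3H)\cdot x=18$.

By Proposition 6, $R$ now contracts a divisor $\Sigma$ of coefficient $3/4$ to a curve. Its general fiber $C$ has $K_B\cdot C=6$ and $H\cdot C=1$, and Section 3.2 gives $\Sigma\cdot C=-8$. The divisor $\Sigma$ is horizontal, because $\Sigma=F_i$ would force $d=1$.

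Intersecting the definition of $u$ with $C$ gives $u=2$ if $\delta=2$, and $u=10-F_1\cdot C\ge10-d\ge4$ if $\delta=1$. By (6.2), the only possibility is $d=0$ and $\delta=u=2$.

So $B=\mathbb P(E)$ for a rank two bundle $E$, and the normal surface $\Sigma\sim x-2H$ has $K_\Sigma=-2H$. Its Stein factorization over $\mathbb P^2$ is a crepant birational map onto a double plane branched over a reduced conic.

Suppose that this conic is singular. Then $\Sigma$ is the quadric cone or $\mathbb F_2$, and only $\mathbb F_2$ maps onto a curve. Its $(-2)$-curve $e$ is a fiber of $p$, and $H|_\Sigma=e+2C$. This gives $\Sigma^2\cdot H=2-16$, whereas $(x-2H)^2\cdot H=4$.

Hence the conic is smooth and $\Sigma=\mathbb P^1\times\mathbb P^1$. The bundle $\mathcal O_B(1)(-\Sigma)$ has degree $-1$ on fibers, so $E\cong\pi_*(\mathcal O_B(1)|_\Sigma)$. This is a twist of some $E_k$ with $k\ge0$, and $56-2k^2=-144$ gives $k=10$. ∎

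## 7 Conclusions and open questions

The finiteness found in [1] does not depend on a splitting, on a section, or on the surface being of del Pezzo type. It follows from the absence of $(4,6)$ curves alone. The same condition gives optimal bounds on extremal curves and on the five-brane class, and over $\mathbb P^2$ it determines both extremes of $(-K_B)^3$.

Several questions remain. We have bounded the bases but have not listed them, and the bound on the surfaces $S$ is inherited from [10] without an explicit constant. The optimal lower bound for $(-K_B)^3$ is obtained only over $\mathbb P^2$. Fibrations with non-conic or non-flat fibers are covered by Theorem 1 but not by the other results. Finally, the base with $d=28$ has two $E_8$ fibers in each K3, exchanged by monodromy. It would be interesting to find a heterotic description of this model and of $\mathbb P(E_{10})$.
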